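\documentclass{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\RS}{\operatorname{RS}}
\newcommand{\Z}{\mathbb{Z}}

\title{A Short Proof of the Dual Affine Robinson--Schensted Bijection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\setcounter{tocdepth}{1}

\begin{abstract}
Huang and Zhang encode an extended affine permutation by two tabloids, a partition and an integer, all read from a periodic growth diagram. We give a short, self-contained proof that this encoding is a bijection. The proof rests on a conservation law that is checked on a single tile. It also turns the conditions describing the image into linear inequalities and shows that one of the conditions is redundant. The saturation condition must be imposed on all shadow lines of a window: an example shows that the statement is false if it is imposed only on the lines joining the north and east sides.
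\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Robinson--Schensted correspondence matches permutations with pairs of standard Young tableaux of a common shape, and the two tableaux determine the Kazhdan--Lusztig cells that contain the permutation \cite{KL}. Among its many descriptions, Fomin's growth diagrams \cite{Fomin} and Viennot's shadow lines \cite{Viennot} make bijectivity especially easy to see. The correspondence is assembled from tiles, and each tile can be undone.

For affine permutations, Shi \cite{Shi} replaced the two tableaux by two tabloids. Honeywill \cite{Honeywill} added a weight to obtain a bijection, which Chmutov, Pylyavskyy and Yudovina \cite{CPY} realized by the affine matrix ball construction. Huang and Zhang \cite{HZ} recently found a second bijection, the \emph{dual affine Robinson--Schensted correspondence}
\[
w\longmapsto(\bar P,\bar Q,\lambda,N_0),
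\]
by filling the plane with a periodic growth diagram and coloring its shadow lines. Y.~Zhang \cite{Zhang} has since compared the two constructions, taking bijectivity from \cite{HZ}. The proof in \cite{HZ}, which is the only one we know, uses classical insertion, a formula for the smallest inner shape of a pair of skew tableaux, and several inductions on the crossings of shadow lines.

In this paper we prove the bijection from the local rules alone. Fix $a$, and record at each vertex the height of column $a$ minus the height of column $a+1$. The minimum of this number along a staircase path does not change when the path is pushed across a tile (Lemma~\ref{lem:gap}). In the diagram of an affine permutation all these minima vanish, which says exactly that no column of the tableaux can slide up. Conversely, a pair of tableaux in which no column slides shrinks to the empty partition when the rules are run backwards, so it comes from an affine permutation. Stability is then handled by a closed formula for all the partitions in a stable window (Lemma~\ref{lem:saturated}).

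Several ingredients have earlier sources. The reverse map, the statement that colors are rows, and the monotonicity argument for the existence of a stable window come from \cite{HZ}. Proposition~\ref{prop:full} is a form of the iterated skew correspondence of Sagan and Stanley \cite{SS}. Imamura, Mucciconi and Sasamoto \cite{IMS} developed that correspondence on a cylinder, and up to transposition our minima encode what they call the kernel of a pair of tableaux. Unique extension and stabilization of periodic growth diagrams also appear in their work with Scrimshaw \cite{IMSS}. Our contribution is the one-tile argument and the short route from it to the theorem. No result of these papers is assumed.

One definition needs a correction. The image is described in \cite{HZ} by a \emph{saturation} condition, which forbids two colors in a bump tile. There it is imposed on the shadow lines joining the north and east sides of a window, and is argued to follow for the remaining lines. It does not follow, and with that narrow definition the theorem fails for $n=4$ (Remark~\ref{rem:narrow}). We impose the condition on every line of the window. The map and all other conditions are unchanged.

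Section~\ref{sec:growth} sets up the local rules. Section~\ref{sec:affine} defines the correspondence and states the main theorem (Theorem~\ref{thm:main}), which is proved in Section~\ref{sec:proof}. Section~\ref{sec:image} describes the image by inequalities.

\section{Fomin--Viennot Growth Diagrams}\label{sec:growth}

We follow the dual convention of \cite{HZ}, in which partitions grow towards the southwest. The first coordinate of a vertex $(i,j)$ increases to the south and the second to the east. The $(i,j)$-tile is the unit square with southeast corner $(i,j)$.

\subsection{Edge Local Rules}
Edges carry nonnegative integer labels, and every tile is of one of four kinds:
\[
\begin{array}{l|c|c|l}
 & (\text{north},\text{east}) & (\text{south},\text{west}) & \\ \hline
\text{marked} & (0,0) & (1,1) & \\
\text{empty} & (0,0) & (0,0) & \\
\text{bump} & (a,a) & (a+1,a+1) & a\ge1\\
\text{cross} & (a,b) & (a,b) & a\ne b
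\end{array}
\]
Two properties can be read from the table.
\begin{enumerate}
\item[(R1)] Each pair of south and west labels belongs to exactly one tile. Each pair of north and east labels belongs to exactly one unmarked tile.
\item[(R2)] In passing from an edge of a tile to the opposite edge, southwards or westwards, a positive label stays positive, and the label $0$ becomes positive exactly when the tile is marked.
\end{enumerate}

\subsection{Growth Diagrams}
Let $e_1,e_2,\dots$ be the unit vectors among the finitely supported integer sequences, and put $e_0=0$. A \emph{growth diagram}, on a square or on the plane, is a labeling by the above tiles together with a \emph{height vector} $h(v)=(h_1(v),h_2(v),\dots)$ at each vertex $v$, such that a step south or west along an edge labeled $a$ adds $e_a$. The two routes around a tile add the same vector. So the labels and any one height vector extend uniquely to a growth diagram.

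The \emph{gaps} of a height vector are
\[
g_a(h)=h_a-h_{a+1}\qquad(a\ge1).
\]
They are all nonnegative exactly when $h$ lists the column heights of a partition. In that case we identify $h$ with the partition, and $g_a$ is its number of rows of length $a$. For partitions, $\lambda_r$ is the length of row $r$, $\ell(\lambda)$ is the number of rows, and $\lambda\pm\mu$ is computed row by row.

\subsection{Shadow Lines}
In each tile, join any two edges that have the same positive label. This gives two disjoint arcs in a bump tile and straight segments in a cross tile. The resulting curves are the \emph{shadow lines}.

The \emph{box} of an edge with label $a\ge1$ is $(r,a)$, where $r$ is the value of $h_a$ at its south or west endpoint. When the endpoints carry partitions, this is the box by which they differ. Edges joined within a tile have the same box, so every shadow line has a box. If the southwest corner of a bump tile carries a partition, then
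\begin{equation}\label{eq:bump}
\text{its arcs have boxes $(r',a)$ and $(r,a+1)$ with $r\le r'$,}
\end{equation}
because $r'$ and $r$ are the heights of columns $a$ and $a+1$ at that corner.

\section{Affine Growth Diagrams}\label{sec:affine}

Fix $n\ge1$. Let $\tilde S_n$ be the group of bijections $w:\Z\to\Z$ with $w(j+n)=w(j)+n$, written $w=[w(1),\dots,w(n)]$. Let $\tilde S_n^{(i)}$ consist of those with $\sum_{j=1}^n(w(j)-j)=ni$.

\subsection{Periodic diagrams and windows}
A growth diagram on the plane is \emph{periodic} if its labels and heights are invariant under translation by $(n,n)$. Its \emph{window} $\Omega^m$ consists of the $(i,j)$-tiles with $(m-1)n<i\le mn$ and $0<j\le n$. The \emph{rim} of a window consists of its east side, read downwards, and its north side, read from right to left. Translates of the windows cover the plane, and
\begin{equation}\label{eq:glue}
\text{the west and south sides of $\Omega^m$ are copies of the east and north sides of $\Omega^{m+1}$.}
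\end{equation}
Write $\lambda^m$ for the height vector at the northeast corner of $\Omega^m$. Both sides of the rim lead from $\lambda^m$ to $\lambda^{m+1}$, and the southwest corner carries $\lambda^{m+2}$.

Given $w\in\tilde S_n$, mark the tiles $(w(j),j)$. They lie in a diagonal strip. Make all labels and heights zero to the northeast of the strip, and fill in the rest by the local rules. This is possible by (R2), since each row and column of tiles has one mark. The result is a periodic growth diagram $\Gamma_w$.

A window $\Omega^m$ of $\Gamma_w$ is \emph{full} if $w(j)\le(m-1)n$ for $1\le j\le n$. By (R2) this means that its north labels are positive. The two sides of the rim have equally many positive labels, so it also means that the whole rim has positive labels.

\subsection{Colored Shadow Lines and Dual Affine RS}
The following definitions are those of \cite[Section 3.2]{HZ}, except as explained in Remark~\ref{rem:narrow}.

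\begin{definition}\label{def:color}
A shadow line of $\Gamma_w$ with label $a$ \emph{repels} one with label $a+1$ if they share a bump tile and never cross. The lines with label $1$ receive the \emph{colors} $1,2,\dots$ in order from northeast to southwest. Every other line receives the color of the line that repels it. An edge has the color of the line through it.
\end{definition}

Lemma~\ref{lem:color} will show that this rule is well defined. Recall that a \emph{tabloid} is a filling of a Young diagram of size $n$ by $1,\dots,n$ with increasing rows.

\begin{definition}
A full window is \emph{stable} if its east and west sides have the same sequence of colors and, of any two colors in this sequence, the smaller occurs at least as often as the larger. Let $\Omega^{N_0}$ be the first stable window of $\Gamma_w$, and put
\[
\RS(w)=(\bar P,\bar Q,\lambda^{N_0},N_0).
\]
Here row $r$ of the tabloid $\bar P$ lists the positions of the edges of color $r$ on the east side of $\Omega^{N_0}$, and $\bar Q$ does the same for the north side.
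\end{definition}

We regard a skew standard Young tableau (SYT) of shape $\nu/\lambda$ as a chain of partitions from $\lambda$ to $\nu$. A \emph{pair} $(P,Q)$ will always mean two skew SYTs with $n$ entries and the same shape $\nu/\lambda$. We say that a rim \emph{is} $(P,Q)$ if its east side carries the chain $P$ and its north side carries the chain $Q$.

\begin{definition}\label{def:pair}
A pair $(P,Q)$ is \emph{reduced} if no column can be slid up by one square, in $P$ and $Q$ at once, so that both remain skew SYTs. The blank boxes of $\lambda$ move with the column, which loses one of them.

Let $\omega(P,Q)$ be the $n\times n$ growth diagram with rim $(P,Q)$, and color each of its shadow lines by the row of its box. A line that meets the rim thus gets the row of the corresponding entry of $P$ or $Q$. We call $\omega(P,Q)$ \emph{saturated} if $\nu-\lambda$ is a partition and no bump tile has two colors.
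\end{definition}

For a tabloid $\bar P$ of shape $\mu$, let $\lambda\looparrowright\bar P$ be the filling of $(\lambda+\mu)/\lambda$ that has the same rows as $\bar P$.

\begin{theorem}[cf.\ {\cite[Theorem 3.16]{HZ}}]\label{thm:main}
The map $\RS$ is well defined, and it is a bijection from $\tilde S_n$ onto the set of tuples $(\bar P,\bar Q,\lambda,N_0)$ such that:
\begin{enumerate}
\item the tabloids $\bar P$ and $\bar Q$ have a common shape $\mu\vdash n$;
\item $\lambda$ is a partition for which
\begin{enumerate}
\item $\ell(\lambda)\le\ell(\mu)$,
\item $P=\lambda\looparrowright\bar P$ and $Q=\lambda\looparrowright\bar Q$ are skew SYTs and form a reduced pair,
\item $\omega(P,Q)$ is saturated;
\end{enumerate}
\item $\lambda-\mu$ is not a partition satisfying (2);
\item $N_0$ is an arbitrary integer.
\end{enumerate}
Moreover, if $w\in\tilde S_n^{(i)}$, then its tuple satisfies $|\lambda|=n(N_0-2)-i$.
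\end{theorem}

\begin{example}\label{ex:main}
Let $w=[-4,5,6,7]\in\tilde S_4^{(1)}$. The first full window is $\Omega^3$. Writing $52$ for $(5,2)$ and so on, its vertices carry the partitions
\[
\begin{matrix}
52&42&32&31&30\\
53&43&33&32&31\\
63&53&43&33&32\\
73&63&53&43&42\\
83&73&63&53&52
\end{matrix}
\]
Colors are rows, by Lemma~\ref{lem:color} below. The east colors are $2,2,1,1$ and the west colors are $2,1,1,1$, so this window is not stable. The next one is. Hence $\bar P=\bar Q$ has rows $\{2,3,4\}$ and $\{1\}$, $\lambda=(5,2)$, and $N_0=4$.
\end{example}

\begin{remark}\label{rem:narrow}
In \cite[Definition 3.14]{HZ} only the lines of $\omega(P,Q)$ that join the north and east sides are drawn and colored. The proof of \cite[Lemma 4.14]{HZ} argues that if no two of these with different colors share a bump tile, then no bump tile has two colors. The window displayed above is a counterexample. It is $\omega(P,Q)$ for $\lambda=(3)$ and the tabloid $\bar P=\bar Q$ with rows $\{3,4\}$ and $\{1,2\}$. The lines meeting the rim have labels $1,2$ in color $2$ and labels $4,5$ in color $1$. A bump tile involves consecutive labels, so the narrow condition holds. Yet the line with box $(2,3)$, which joins the west and south sides, shares a bump tile with the line with box $(1,4)$.

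Here no column slides, $\ell(\lambda)\le\ell(\mu)$, and $\lambda-\mu=(1,-2)$ is not a partition. With the narrow definition, $(\bar P,\bar Q,(3),N_0)$ would therefore satisfy (1)--(4). It is not a value of $\RS$, because a window with these data must be the unstable one displayed. So the theorem is false with the narrow definition, and all lines have to be included.
\end{remark}

The inverse of $\RS$ comes from the following construction, as in \cite[Definition 3.20]{HZ}.

\begin{prop}\label{prop:extend}
For every pair $(P,Q)$ and every $m\in\Z$, there is exactly one periodic growth diagram in which the rim of $\Omega^m$ is $(P,Q)$. Its windows $\Omega^k$ with $k\ge m$ have only positive labels.
\end{prop}

\begin{proof}
A periodic growth diagram is the same thing as a sequence of $n\times n$ growth diagrams satisfying \eqref{eq:glue}. The rim of $\Omega^m$ gives the west and south sides of $\Omega^{m-1}$, which determine that window by (R1), and so on backwards. Going forwards, (R2) keeps all labels positive. So no tile is marked, and (R1) determines $\Omega^m,\Omega^{m+1},\dots$ in turn. At each step the two sides handed over have the same initial vector and the same final vector, so the heights fit together.
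\end{proof}

\section{Proof of the Main Theorem}\label{sec:proof}

\begin{lemma}\label{lem:gap}
In a periodic growth diagram, the minimum $\gamma_a$ of $g_a$ over the rim of $\Omega^m$ is independent of $m$. It is also the minimum of $g_a$ over all vertices.
\end{lemma}

\begin{proof}
We claim that the corners of every tile satisfy
\begin{equation}\label{eq:min}
\min_{\mathrm{NW},\,\mathrm{NE},\,\mathrm{SE}}g_a=\min_{\mathrm{NW},\,\mathrm{SW},\,\mathrm{SE}}g_a .
\end{equation}
Put $\epsilon_b=g_a(e_b)$, which is $1$ for $b=a$, is $-1$ for $b=a+1$, and is $0$ otherwise. List the values of $g_a$ at NE, NW, SE, SW, after subtracting the first from all four.
\begin{itemize}
\item A cross or empty tile with north and east labels $b,c$ gives $0,\ \epsilon_b,\ \epsilon_c,\ \epsilon_b+\epsilon_c$. Since $\epsilon_b\epsilon_c\le0$, both minima are $\min(\epsilon_b,\epsilon_c)$.
\item A bump or marked tile with north label $b$ gives $0,\ \epsilon_b,\ \epsilon_b,\ \epsilon_b+\epsilon_{b+1}$. If $b=a$, these are $0,1,1,0$. Otherwise $\epsilon_b\le0\le\epsilon_{b+1}$, and both minima are $\epsilon_b$.
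\end{itemize}
This proves \eqref{eq:min}. Now push the rim of $\Omega^m$ across the window, one tile at a time, until it becomes the west and south sides. The minimum of $g_a$ on the path never changes, and every vertex of the window is met. By \eqref{eq:glue}, the final path is a copy of the rim of $\Omega^{m+1}$.
\end{proof}

In particular, all vertices carry partitions as soon as the vertices of one rim do. By Proposition~\ref{prop:extend} this applies to $\omega(P,Q)$.

\begin{lemma}\label{lem:reduced}
A pair $(P,Q)$ of shape $\nu/\lambda$ is reduced if and only if, for every $a$, the minimum $\gamma_a$ of $g_a$ over the chains $P$ and $Q$ is $0$. In that case $\nu_r>\lambda_r$ for all $r\le\ell(\nu)$.
\end{lemma}

\begin{proof}
Sliding column $a$ subtracts $e_a$ from every height vector in the two chains. This lowers $g_a$ by one and lowers no other gap, so it is allowed exactly when $\gamma_a\ge1$. If $\lambda_r=\nu_r=a>0$, then every partition in the two chains has a row of length $a$, so $\gamma_a\ge1$.
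\end{proof}

\begin{prop}\label{prop:full}
All vertices of $\Gamma_w$ carry partitions. For fixed $m$, taking the rim of $\Omega^m$ is a bijection from the set of $w\in\tilde S_n$ for which $\Omega^m$ is full to the set of reduced pairs.
\end{prop}

\begin{proof}
In $\Gamma_w$ the windows $\Omega^k$ with $k\ll0$ have zero heights, so every $\gamma_a$ is $0$. By Lemmas~\ref{lem:gap} and~\ref{lem:reduced}, all vertices carry partitions and the rim of a full window is a reduced pair. By Proposition~\ref{prop:extend} this pair determines $\Gamma_w$, and hence $w$.

Conversely, extend a reduced pair to a periodic diagram $\Gamma$ by Proposition~\ref{prop:extend}. Every $\gamma_a$ is $0$, so all vertices carry partitions. The sizes $|\lambda^k|$ are nonnegative and weakly increasing in $k$, so they are constant for $k\ll0$. For such $k$, all labels in $\Omega^k$ vanish and all its vertices carry the same partition. The gaps of this partition are the $\gamma_a$, so it is empty.

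Each row and each column of tiles runs from windows with zero labels to windows with positive labels. By (R2) it contains exactly one mark. The marks are periodic, so they define some $w\in\tilde S_n$. Since $\Gamma$ vanishes far to the northeast, $\Gamma=\Gamma_w$.
\end{proof}

\begin{lemma}\label{lem:color}
The coloring of $\Gamma_w$ is well defined, and the color of a shadow line is the row of its box.
\end{lemma}

\begin{proof}
For large $m$ the window $\Omega^m$ is full. By Proposition~\ref{prop:full} and Lemma~\ref{lem:reduced}, every nonempty row of $\lambda^{m+1}$ is then longer than the same row of $\lambda^m$. So the number of rows is at most $n$, it is eventually a constant $\ell$, and all $\ell$ rows grow without bound. The boxes occurring in $\Gamma_w$ are therefore the $(r,a)$ with $1\le r\le\ell$ and $a\ge1$.

For such a box, let $U_{r,a}$ be the set of vertices whose partition contains it. This set is closed under steps south and west, is invariant under translation by $(n,n)$, and is neither empty nor the whole grid. Its boundary is thus a single infinite staircase, which crosses exactly the edges with box $(r,a)$. This is the unique shadow line $s_{r,a}$ with that box. Two lines cross if and only if neither of their sets contains the other. Since $U_{1,1}\supset U_{2,1}\supset\cdots$, the line $s_{r,1}$ has color $r$. It remains to show that $s_{r,a+1}$ is repelled by $s_{r,a}$ and by no other line.

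Fix $a$. We construct vertices $v_\ell,v_{\ell-1},\dots$ with $h_a(v_r)=h_{a+1}(v_r)=r$, starting with $v_\ell$ far to the southwest. From $v_r$, take steps north or east for as long as it is possible to stay in $U_{r,a+1}$. Both heights remain equal to $r$. The walk ends at the southwest corner of a tile whose south and west edges have box $(r,a+1)$. This is a bump tile, so its other two edges have box $(r,a)$ and its northeast corner serves as $v_{r-1}$. Hence $s_{r,a}$ and $s_{r,a+1}$ share a bump tile. They do not cross, because $U_{r,a+1}\subset U_{r,a}$.

Suppose that $s_{r',a}$ with $r'\ne r$ also shares a bump tile with $s_{r,a+1}$. Then $r'>r$ by \eqref{eq:bump}. The northwest corner of that tile lies in $U_{r',a}\setminus U_{r,a+1}$, while $v_r$ lies in $U_{r,a+1}\setminus U_{r',a}$. So these two lines cross.
\end{proof}

Thus a full window of $\Gamma_w$ with rim $(P,Q)$ is $\omega(P,Q)$, colors included. For any pair $(P,Q)$, let $p_r(x)$ be the number of entries at most $x$ in row $r$ of $P$, and put $p(x)=(p_1(x),p_2(x),\dots)$. Define $q(y)$ from $Q$ in the same way.

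\begin{lemma}\label{lem:saturated}
For a pair $(P,Q)$ of shape $\nu/\lambda$, the following are equivalent:
\begin{enumerate}
\item[(i)] the east and west sides of $\omega(P,Q)$ have the same sequence of colors;
\item[(ii)] no bump tile of $\omega(P,Q)$ has two colors;
\item[(iii)] $\lambda+p(x)+q(y)$ is a partition for all $0\le x,y\le n$.
\end{enumerate}
When they hold, $\lambda+p(x)+q(y)$ is the partition $x$ steps south and $y$ steps west of the northeast corner.
\end{lemma}

\begin{proof}
Going west along a row of tiles, the color of the vertical edges never increases, by \eqref{eq:bump}. It drops exactly at the bump tiles with two colors. So (i) and (ii) are equivalent. Under (ii), opposite edges of every tile have the same color, which gives the last assertion and hence (iii).

Assume (iii), and place these partitions on the vertices. In any tile, the two horizontal edges add a box to one row $r$, and the two vertical edges add a box to one row $r'$. If $r=r'$, we have a bump tile of one color. If $r\ne r'$, the north and east edges add distinct boxes to the same partition, so these lie in different columns. The opposite edges add the same two boxes, and we have a cross tile. The array is therefore a growth diagram with rim $(P,Q)$. So it is $\omega(P,Q)$, and (ii) holds.
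\end{proof}

\begin{corollary}\label{cor:next}
In a periodic growth diagram, suppose that $\Omega^m$ is saturated with rim $(\lambda\looparrowright\bar P,\lambda\looparrowright\bar Q)$, where the tabloids have shape $\mu$. Then $\Omega^{m+1}$ is saturated with rim $((\lambda+\mu)\looparrowright\bar P,(\lambda+\mu)\looparrowright\bar Q)$.
\end{corollary}

\begin{proof}
Since $p(n)=q(n)=\mu$, the west and south sides of $\Omega^m$ carry $\lambda+\mu+p(x)$ and $\lambda+\mu+q(y)$. This gives the new rim. Condition (iii) survives the addition of the partition $\mu$.
\end{proof}

\begin{lemma}\label{lem:stable}
A window of $\Gamma_w$ is stable if and only if it is full and saturated. There is an integer $N_0$ such that $\Omega^m$ is stable exactly for $m\ge N_0$.
\end{lemma}

\begin{proof}
Let a full window have rim of shape $\nu/\lambda$. Color $r$ occurs $\nu_r-\lambda_r$ times on its east side, and by Lemma~\ref{lem:reduced} the colors that occur are $1,\dots,\ell(\nu)$. So the condition on multiplicities says that $\nu-\lambda$ is a partition. The first claim now follows from Lemma~\ref{lem:saturated}.

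By Corollary~\ref{cor:next}, the window after a stable one is stable. Windows with $m\ll0$ are not full, so it remains to find one stable window. By \eqref{eq:bump} and \eqref{eq:glue}, each of the $n$ east colors of a full window $\Omega^m$ is a weakly decreasing function of $m$. Hence these colors are constant for large $m$. Then (i) holds, and $\lambda^{m+1}-\lambda^m$ is a constant vector $\mu$. Since $\lambda^m+k\mu$ is a partition for every $k\ge0$, so is $\mu$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The map is well defined by Lemmas~\ref{lem:color} and~\ref{lem:stable}. Call $(\bar P,\bar Q,\lambda)$ \emph{admissible} if it satisfies (1) and (2). Admissible triples correspond bijectively to reduced pairs with $\omega(P,Q)$ saturated, since for such a pair (2)(a) follows from Lemma~\ref{lem:reduced}. By Proposition~\ref{prop:full} and Lemma~\ref{lem:stable}, reading the rim of $\Omega^m$ therefore gives, for each $m$, a bijection
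\[
\Phi_m:\{w\in\tilde S_n:\Omega^m\text{ is stable}\}\longrightarrow\{\text{admissible triples}\}.
\]

Let $\Phi_m(w)=(\bar P,\bar Q,\lambda)$. If $\Omega^{m-1}$ is stable, then $\Phi_{m-1}(w)=(\bar P,\bar Q,\lambda-\mu)$ by Corollary~\ref{cor:next}, so this triple is admissible. Conversely, if this triple is admissible, it equals $\Phi_{m-1}(u)$ for some $u$. Corollary~\ref{cor:next} gives $\Phi_m(u)=\Phi_m(w)$, so $u=w$ and $\Omega^{m-1}$ is stable. Thus $m=N_0$ exactly when (3) holds. So $\Phi_m$ matches the $w$ having $N_0=m$ with the triples satisfying (1)--(3). Taking the union over $m\in\Z$ proves that $\RS$ is a bijection.

Finally, let $w\in\tilde S_n^{(i)}$ and $m=N_0$. Write $w(j)=\sigma(j)+nk_j$ for $1\le j\le n$, with $\sigma\in S_n$, so that $\sum_jk_j=i$. Fullness means that $k_j\le m-2$ for all $j$. Count the positive labels on the horizontal ray east of the northeast corner of $\Omega^m$. By (R2) this gives
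\[
|\lambda^m|=\#\{(j,t):1\le j\le n,\ t\ge1,\ w(j+tn)\le(m-1)n\}=\sum_{j=1}^n(m-2-k_j)=n(m-2)-i.\qedhere
\]
\end{proof}

\section{Explicit Description of the Image}\label{sec:image}

Lemma~\ref{lem:saturated} lets us test conditions (2) and (3) without drawing a diagram. For tabloids $\bar P,\bar Q$ of shape $\mu$, define $p$ and $q$ from their rows as before, and set
\[
d_r=\max_{0\le x\le n}\bigl(p_{r+1}(x)-p_r(x)\bigr)+\max_{0\le y\le n}\bigl(q_{r+1}(y)-q_r(y)\bigr).
\]
When $\mu_r=\mu_{r+1}$, the two terms are the local charges of \cite{CLP}, which govern dominance in the affine matrix ball construction.

\begin{corollary}
Let $\lambda$ be a partition with $\ell(\lambda)\le\ell(\mu)$. Condition (2) of Theorem~\ref{thm:main} holds if and only if
\[
\lambda_r-\lambda_{r+1}\ge d_r\qquad\text{for all }r\le\ell(\mu).
\]
In that case, condition (3) holds if and only if
\[
\lambda_r-\lambda_{r+1}<d_r+\mu_r-\mu_{r+1}\qquad\text{for some }r\le\ell(\mu).
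\]
In particular, the requirement that no column can slide follows from the other conditions.
\end{corollary}

\begin{proof}
The first inequalities restate Lemma~\ref{lem:saturated}(iii), so they are necessary. Assume that they hold. Taking $y=0$ or $x=0$ in (iii) shows that $P$ and $Q$ are skew SYTs, and then $\omega(P,Q)$ is saturated. Extend it to a periodic diagram. By Corollary~\ref{cor:next}, this diagram contains $\lambda+k\mu$ for every $k\ge0$. For $k>a$ that partition has no row of length $a$. So $\gamma_a=0$ by Lemma~\ref{lem:gap}, and the pair is reduced.

For (3), apply the first statement to $\lambda-\mu$. This vector is automatically a partition if it satisfies the first inequalities, because $d_r\ge0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{CLP} M.~Chmutov, J.~B. Lewis and P.~Pylyavskyy, \emph{Monodromy in Kazhdan--Lusztig cells in affine type A}, arXiv:1706.00471.

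\bibitem{CPY} M.~Chmutov, P.~Pylyavskyy and E.~Yudovina, \emph{Matrix-ball construction of affine Robinson--Schensted correspondence}, Selecta Math. (N.S.) \textbf{24} (2018), 667--750.

\bibitem{Fomin} S.~Fomin, \emph{Schensted algorithms for dual graded graphs}, J. Algebraic Combin. \textbf{4} (1995), 5--45.

\bibitem{Honeywill} T.~Honeywill, \emph{Combinatorics and algorithms associated with the theory of Kazhdan--Lusztig cells}, Ph.D. thesis, University of Warwick, 2005.

\bibitem{HZ} D.~Huang and S.~W. Zhang, \emph{Dual affine Robinson--Schensted correspondence}, arXiv:2605.20383 (2026).

\bibitem{IMS} T.~Imamura, M.~Mucciconi and T.~Sasamoto, \emph{Skew RSK dynamics: Greene invariants, affine crystals and applications to $q$-Whittaker polynomials}, arXiv:2106.11922.

\bibitem{IMSS} T.~Imamura, M.~Mucciconi, T.~Sasamoto and T.~Scrimshaw, \emph{Skew column RSK dynamics and the box-ball system}, arXiv:2606.17525 (2026).

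\bibitem{KL} D.~Kazhdan and G.~Lusztig, \emph{Representations of Coxeter groups and Hecke algebras}, Invent. Math. \textbf{53} (1979), 165--184.

\bibitem{SS} B.~E. Sagan and R.~P. Stanley, \emph{Robinson--Schensted algorithms for skew tableaux}, J. Combin. Theory Ser. A \textbf{55} (1990), 161--193.

\bibitem{Shi} J.-Y. Shi, \emph{The generalized Robinson--Schensted algorithm on the affine Weyl group of type $\tilde A_{n-1}$}, J. Algebra \textbf{139} (1991), 364--394.

\bibitem{Viennot} G.~Viennot, \emph{Une forme g\'eom\'etrique de la correspondance de Robinson--Schensted}, Lecture Notes in Math. \textbf{579}, Springer, 1977, 29--58.

\bibitem{Zhang} Y.~Zhang, \emph{Dual weight and monodromy of dual affine RS correspondence}, arXiv:2608.15627 (2026).

\end{thebibliography}

\end{document}
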